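# Strong random fields destroy an absorbing-state transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random fields are believed to leave a nonequilibrium phase transition intact if the two states they distinguish are absorbing. We prove that this fails for the generalized contact process, the model for which it was proposed. In every dimension $d\ge2$, a sufficiently strong random field with any symmetric distribution of finite variance keeps the system active at all healing rates. The same holds in one dimension as soon as second neighbors interact. The domain wall density stays above a positive constant that depends neither on time nor on the overall healing rate. We also prove that no such bound holds for the nearest-neighbor chain, which is therefore the only exception among these lattices.

---

Whether a phase transition withstands frozen-in randomness depends on how the randomness couples to the order parameter. The most severe coupling is a random field, which prefers one of two symmetry-related states at each point but neither on average. In equilibrium its effect is well understood. Imry and Ma [1] weighed the field energy of a domain against the energy of its boundary, and Aizenman and Wehr [2] proved that a random field removes discrete symmetry breaking for $d\le2$.

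Systems with two absorbing states appear to escape this conclusion. Barghathi and Vojta [3] studied the generalized contact process (GCP) [4] on the nearest-neighbor chain. Using a heuristic argument and simulations, they found that its transition survives, with a domain wall density that decays as $\ln^{-2}t$ in the inactive phase. Since nothing can nucleate inside an absorbing domain, they argued that the transition survives in any dimension and in all models of this type. Their later study [5] extended the theory and the simulations to the square lattice and predicted a $\ln^{-1}t$ decay for $d\ge2$.

Work on voter models points the other way. Simulations and mean-field theory show that local preferences promote coexistence [6,7], and the mean-field theory of a nonlinear voter model loses its symmetry breaking above a critical field [7]. Coexistence has also been proved for multitype contact processes in regularly patterned habitats [8]. These results do not decide the question for the GCP, where an arbitrarily large healing rate is available to suppress activity. Does a large enough healing rate always restore the inactive phase?

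In this Letter we prove that it does not. On every hypercubic lattice with finite-range interactions, except the nearest-neighbor chain, strong random fields remove the inactive phase altogether. The reason is that coexistence does not require nucleation. Each state can cross hostile sites and recolonize the favorable regions it has lost. We first state the result precisely, then prove it in three steps, and finally show why the nearest-neighbor chain is different.

Two sites of $\mathbb Z^d$ are neighbors if $0<|x-y|_1\le R$, and $z$ is the number of neighbors of a site. A site is either active ($A$) or in one of two inactive states $I_1,I_2$. Each neighbor $y$ induces the following transitions at $x$:

$$
\begin{aligned}
A\to I_k&\quad\text{at rate }\kappa\mu_k(x)/2 &&\text{if $y$ is in state }A,\\
A\to I_k&\quad\text{at rate }\mu_k(x) &&\text{if $y$ is in state }I_k,\\
I_k\to A&\quad\text{at rate }\lambda &&\text{if $y$ is in state }A,\\
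I_k\to A&\quad\text{at rate }\sigma &&\text{if $y$ is in state }I_l,\ l\ne k .
\end{aligned}\tag{1}
$$

Here $\lambda,\sigma,\kappa>0$ are fixed. Reference [3] has $R=\lambda=\sigma=\kappa=1$. We write $c=\min(1,\lambda,\sigma,\kappa/2)$ and $C=z\max(1,\lambda,\sigma,\kappa/2)$.

The pairs of healing rates $(\mu_1(x),\mu_2(x))$ are positive, independent and identically distributed (i.i.d.). We constrain only their ratio:

$$
\ln[\mu_1(x)/\mu_2(x)]=\beta h_x ,\qquad h\text{ symmetric},\qquad 0<\mathbb E h^2<\infty. \tag{2}
$$

The parameter $\beta$ is the disorder strength. The binary distribution of Refs. [3,5], in which the pair equals $(\mu_h,\mu_l)$ or $(\mu_l,\mu_h)$, has $h=\pm1$ and $\beta=\ln(\mu_h/\mu_l)$. Gaussian and arbitrarily dilute fields are included as well.

Start from a fully active lattice and average over the dynamics and the disorder. Let $\rho(t)$ be the density of active sites. The wall density $w(t)$ is the density of sites that are active or have a neighbor in a different state. Let $P_L(t)$ be the probability that the cube $[-L,L]^d$ is entirely $I_1$ or entirely $I_2$. In an inactive phase, $P_L(t)\to1$ and $w(t)\to0$ as $t\to\infty$.

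**Theorem.** *Fix $\lambda,\sigma,\kappa$, the law of $h$, and $(d,R)\ne(1,1)$. There is a $\beta_0<\infty$ such that the following hold for each $\beta\ge\beta_0$ and all healing rates obeying (2).*

*(i) There are a constant $w_0>0$ and a function $f(L)\to0$, both independent of the magnitudes of the healing rates, such that*

$$
P_L(t)\le f(L),\qquad w(t)\ge w_0\qquad\text{for all }t\ge1. \tag{3}
$$

*(ii) For almost every disorder configuration, a single active site placed in either absorbing state prevents absorption forever with positive probability.*

*(iii) For the binary distribution,*

$$
\frac{c\,w_0}{c+2C\mu_h}\le\liminf_{t\to\infty}\rho(t)\le\limsup_{t\to\infty}\rho(t)\le\frac{C}{C+c\mu_l}. \tag{4}
$$

*In contrast, for $(d,R)=(1,1)$ and binary disorder of any fixed strength, $\liminf_{t\to\infty}w(t)$ tends to zero as $\mu_l\to\infty$.*

By (4), the active density falls off as the inverse healing rate instead of vanishing at a critical point.

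The first step of the proof is geometric. A *route* is an infinite self-avoiding sequence of neighboring sites. Some disjoint pairs of consecutive route sites with nonnegative fields are designated as *anchors*. The *gain* of an anchor $\{x,y\}$ is $\min(h_x,h_y)$, and the *cost* of a route site $x$ is $\max(-h_x,0)$. We will see that an anchor resists $I_2$ for a time of order at least $e^{\beta\,\mathrm{gain}}$, and that $I_1$ passes a site with probability of order at least $e^{-\beta\,\mathrm{cost}}$.

Fix $\eta_0>0$ with $\mathbb P(h>\eta_0)>0$. We construct a route made of i.i.d. finite *cells* with three properties:

- Each cell begins with an anchor of gain greater than $\eta_0$.
- Its length has all moments, and its total cost and gain have finite variance.
- Its mean gain exceeds its mean cost.

In both constructions below, a cell consists of geometrically many independent pieces whose lengths have exponential tails. This gives the moment conditions. By the law of large numbers, it then suffices to compare gain and cost per unit length. For $u>0$ let $q=\mathbb P(h>u)=\mathbb P(h<-u)\le1/2$. Let $G$ be the density of anchors with gain above $u$, and $F$ the density of route sites with cost above $u$. We need

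$$
\int_0^\infty (G-F)\,du>0. \tag{5}
$$

For $d\ge2$, step from $x$ to whichever of $x+e_1$ and $x+e_2$ has the larger field, choosing $x+e_1$ in a tie. Each step inspects two new sites, so the fields along the route are independent maxima of two copies of $h$. Divide the route into consecutive pairs, and take as anchors the pairs with two positive fields. A cell begins at each anchor of gain above $\eta_0$. Per pair,

$$
G-F=q^2(2-q)^2-2q^2\ge q^2/4, \tag{6}
$$

which proves (5).

For $d=1$ and $R\ge2$, write $h_x$ as a nondecreasing function of independent labels $U_x$, uniform on $[0,1]$. Then $h_x>u$ means $U_x>1-q$, and $h_x<-u$ means $U_x<q$. Call $x$ *high* if $U_x>1/2$ and *low* otherwise. Within each run of low sites, visit the sites in order of increasing label, and delete $x$ unless $x-1$ or $x+1$ has already been deleted. The remaining sites of the chain form a route with steps of length 1 or 2.

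The deletion is random sequential adsorption [9]. A low site with label $v$ is deleted exactly when the decreasing runs of labels below $v$ on its two sides both have even length. Such a run has length at least $j$ with probability $v^j/j!$, so the deletion probability is $e^{-2v}$. Per lattice site,

$$
F=q-\tfrac12(1-e^{-2q})\le q^2\left(1-\tfrac23q+\tfrac13q^2\right). \tag{7}
$$

An isolated low site is always deleted, whereas a longer low run never disappears entirely. A high site is therefore followed on the route by another high site with probability $3/4$. The maximal *strings* of high route sites have geometric lengths and density $1/8$. We compare two rules for choosing anchors within a string. The first pairs its sites from left to right and gives

$$
G_1=\tfrac18\sum_{j\ge1}\left(\tfrac34\right)^{2j-1}(2q)^2=\tfrac67q^2 . \tag{8}
$$

The second rule visits the sites in order of decreasing label. It pairs each site with an already visited, unpaired route neighbor if there is one, preferring the left. For every $q$, this produces a maximal matching of the sites with labels above $1-q$. Along the route these sites form runs with continuation probability $\zeta=3q/2$ and density $q(1-\zeta)$. A maximal matching of a run of $n$ sites has at least $\lceil(n-1)/3\rceil$ pairs. Hence

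$$
G_2\ge q(1-\zeta)\sum_{j\ge0}\zeta^{3j+1}=\frac{3q^2/2}{1+\zeta+\zeta^2}. \tag{9}
$$

Equations (7)–(9) give $(G_1+G_2)/2>F$ for $0<q\le1/2$, because

$$
\left(\tfrac47-\tfrac23q+\tfrac13q^2\right)(1+\zeta+\zeta^2)=\tfrac47+\tfrac4{21}q+\tfrac{13}{21}q^2-q^3+\tfrac34q^4\le\tfrac{333}{448}<\tfrac34 .
$$

The polynomial is increasing, and $333/448$ is its value at $q=1/2$. Thus at least one of the two rules satisfies (5), and we use that one. The pieces formed by a string and the low run after it are i.i.d. A cell begins at each string of exactly two sites whose fields both exceed $\eta_0$. This completes the first step.

The second step compares the dynamics on the route with an oriented percolation model. Order the states as $I_2<A<I_1$, and call a site *occupied* if it is not in state $I_2$. Define an auxiliary process on the route through independent Poisson marks at each site $x$:

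- *Infection* from each route neighbor $y$, at rate $c$: $I_2\to A$ if $y$ is occupied.
- *Rescue* from each route neighbor $y$, at rate $c\mu_1(x)$: $A\to I_1$ if $y$ is occupied.
- *Activation*, at rate $C$: $I_1\to A$.
- *Loss*, at rate $C\mu_2(x)$: $A\to I_2$.

Each mark preserves the order of configurations. Suppose the GCP lies above the auxiliary process and agrees with it at $x$. Then its upward rate at $x$ is no smaller and its downward rate is no larger. The basic coupling [10] therefore keeps the GCP above the auxiliary process for all times.

Choose $\eta\in(0,\eta_0)$ and let $D_0,D_1,\dots$ be the anchors with gain above $\eta$. Let $m_i$ be two plus the number of route sites between $D_i$ and $D_{i+1}$. Set

$$
a_i=(\text{gain of }D_i)-\eta,\qquad b_i=(\text{total cost between }D_i\text{ and }D_{i+1})+\eta m_i^2. \tag{10}
$$

In a cell of length $\ell$, the sum of $a_i-b_i$ differs from gain minus cost by at most $\eta(\ell+\ell^2)$. We fix $\eta$ so small that the mean of this sum is positive.

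Cut time into slots of a common length $\tau\in[1,2]$, and let column $i$ represent $D_i$. Restricting the process to a set will mean freezing all other sites in $I_2$.

- The *vertical* edge $(i,n)\to(i,n+1)$ is open if the process restricted to $D_i$, started from $AA$, keeps both sites occupied throughout slot $n$.
- The *diagonal* edge $(i,n)\to(i\pm1,n+1)$ is open if this vertical edge is open and both sites of $D_{i\pm1}$ are occupied at the end of the slot. The latter condition refers to the process restricted to the stretch from $D_i$ to $D_{i\pm1}$, started from $AA$ on $D_i$ and $I_2$ elsewhere.

By monotonicity, an open path that starts at an occupied anchor ends at an occupied anchor. For large $\beta$ the edges have four properties:

- **(P1)** Different slots are i.i.d.
- **(P2)** Increasing events are positively correlated, and the edges within disjoint intervals of columns are independent.
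- **(P3)** If both diagonals of a unit square are open, so are its vertical sides.
- **(P4)** A vertical edge in column $i$ is closed with probability at most $e^{-\beta a_i}$. Each diagonal between columns $i$ and $i+1$ is open with probability at least $e^{-\beta b_i}$.

The first three follow from the construction and the Harris–FKG inequality, since every edge is increasing in the infection and rescue marks and decreasing in the others.

To prove (P4), suppose that $x$ is the first site of an anchor to reach $I_2$. Then, after the start of the slot or after some activation mark, a loss mark at $x$ came before the next rescue from its partner. The expected number of such starting times is at most $1+2C$. Each leads to this outcome with probability at most $C\mu_2(x)/[c\mu_1(x)]$. For large $\beta$, the vertical edge is thus closed with probability at most

$$
2(1+2C)(C/c)\,e^{-\beta(a_i+\eta)}\le\tfrac12e^{-\beta a_i}. \tag{11}
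$$

For a diagonal, let $y_0$ be the nearer site of the starting anchor. Let $y_1,\dots,y_m$ be the following sites, up to and including the target anchor. At each $y_j$ with $j\ge1$ we require three things:

- There is no activation mark during the slot.
- An infection from $y_{j-1}$ occurs between times $(j-1)/m$ and $j/m$.
- After the first such infection, a rescue from $y_{j-1}$ precedes the next loss mark.

If $y_0$ stays occupied, these requirements keep $y_j$ occupied from time $j/m$ to the end of the slot. They are independent for different $j$ and independent of the vertical edge. At $y_j$ they hold with probability at least

$$
e^{-2C}\left(1-e^{-c/m}\right)\frac{c\mu_1}{c\mu_1+C\mu_2}\ge\frac{\gamma}{m}\min\left(1,\frac{\mu_1}{\mu_2}\right),\qquad\gamma=\frac{c^2e^{-2C}}{4C}. \tag{12}
$$

For large $\beta$ we have $\frac12(\gamma/m)^m\ge e^{-\beta\eta m^2}$ for all $m$, and (P4) follows. Only the ratio $\mu_1/\mu_2$ enters (11) and (12). This is why the theorem holds at all healing rates.

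The third step shows that the percolation model survives. Survival in random environments was proved for the ordinary contact process in Refs. [11,12]. We need an estimate that remains valid while the hostile regions become ever more hostile, so we give a full proof. It combines the strong-disorder decimation rules of Refs. [13,14], used here as inequalities, with a multiscale induction of a standard kind (compare Ref. [15]).

**Lemma.** *Let the positive numbers $(a_i,b_i)_{i\ge0}$ consist of i.i.d. finite cells. Let $X$ and $Y$ be the sums of $a_i-b_i$ and of $1+b_i$ over a cell, and assume $0<\mathbb EX<\infty$ and $\mathbb EY^2<\infty$. For all sufficiently large $\beta$ and almost every sequence, there are numbers $\theta_n\to1$ with the following property. In every model obeying (P1)–(P4), an infinite open path starts at time zero from one of the first $n$ columns with probability at least $\theta_n$.*

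We begin with some general inequalities. Let $J$ be an interval of columns.

- Its *lifetime* $T(J)$ is the mean of the first time that no open path in $J$ reaches from time zero.
- Its *crossing probability* $p_J(t)$ is the smaller, over the two directions, of the probabilities that an open path in $J$ joins its end columns during $[0,t]$.
- Its *crossing time* $W(J)$ is the least positive integer $t$ with $p_J(t)\ge1/2$.

Successive time windows are independent. For integers $j,t\ge1$ this gives

$$
\mathbb P(\text{no path in $J$ from time $0$ to $t$})\le\frac t{T(J)},\qquad 1-p_J(jt)\le[1-p_J(t)]^j . \tag{13}
$$

By (P3), one can switch between two open paths wherever they meet or exchange order. Consequently, if $J$ is crossed in both directions during a window, one can switch between any two paths in $J$ that span the window. Indeed, either they meet or exchange order, or one of the crossings leads from the first to the second.

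Let $J'$ overlap $J$ and extend it to the right. A crossing of one interval during $[0,t]$ and of the other during $[t,2t]$ are joined by any path in $J\cap J'$ that spans $[0,2t]$. By (P2),

$$
p_{J\cup J'}(2t)\ge p_J(t)\,p_{J'}(t)\left[1-2t/T(J\cap J')\right]. \tag{14}
$$

If $J\cap J'$ is a single column, we also have

$$
W(J\cup J')\le8\omega^2,\qquad \omega=\max[W(J),W(J')]. \tag{15}
$$

To see this, stop when the first interval has been crossed. A union bound over starting times shows that the second is crossed from that particular vertex within time $\omega$ with probability at least $1/(2\omega)$. Thus $p_{J\cup J'}(2\omega)\ge1/(4\omega)$, and (13) gives (15).

Finally, let $Q_1,\dots,Q_j$ be disjoint subintervals of $J$. Then

$$
T(J)\ge\frac t{4\varepsilon}\qquad\text{whenever}\qquad \varepsilon=2[1-p_J(t)]+\prod_{i=1}^j\frac{2t}{T(Q_i)}\le\frac12. \tag{16}
$$

(A related product bound for the contact process appears in Ref. [16].) For $0\le n<\lfloor1/(2\varepsilon)\rfloor$, require that $J$ be crossed both ways during $[nt,(n+1)t]$ and that some $Q_i$ contain a path spanning $[nt,(n+2)t]$. Each requirement fails with probability at most $\varepsilon$. With probability at least $1/2$ all of them hold, and switching produces a path of duration at least $t/(2\varepsilon)$. This proves (16).

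Next we fix a finite sequence of exponents and let $\beta\to\infty$. The model may be chosen afresh for each $\beta$, so the resulting bounds are uniform over all models obeying (P1)–(P4). For $s\ge0$ define

$$
\alpha(J)=\liminf_{\beta\to\infty}\frac{\ln T(J)}\beta,\qquad \varphi(J,s)=\sup_{r>s}\,\limsup_{\beta\to\infty}\frac{-\ln p_J(e^{\beta r})}\beta .
$$

Applying (13), (14) and (16) with $r$ slightly above $s$ gives, respectively,

$$
\begin{aligned}
\varphi(J,s')&\le\max[0,\varphi(J,s)-(s'-s)] &&\text{if }s'\ge s,\\
\varphi(J\cup J',s)&\le\varphi(J,s)+\varphi(J',s) &&\text{if }\alpha(J\cap J')>s,\\
\alpha(J)&\ge\alpha(Q_1)+\alpha(Q_2)-s &&\text{if }\varphi(J,s)=0\text{ and }\alpha(Q_1),\alpha(Q_2)>s .
\end{aligned}\tag{17}
$$

For the last line, note that $\varphi(J,s)=0$ and (13) make $1-p_J(e^{\beta r})$ smaller than any exponential in $\beta$.

We now decimate. At scale $s$ we keep an ordered list of disjoint intervals $Q_k$, called clusters, and numbers $\tilde a_k,\tilde b_k\ge s$ such that

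$$
\alpha(Q_k)>\tilde a_k,\qquad \varphi([Q_k,Q_{k+1}],s)\le\tilde b_k-s. \tag{18}
$$

Here $[Q,Q']$ is the smallest interval containing both clusters. By (P4), we can start at $s=0$ with single columns, $\tilde a_i=(1-\delta)a_i$ and $\tilde b_i=b_i$, for any small $\delta>0$. The first line of (17) lets us raise $s$ until it equals one of the numbers. There are then two moves.

- If $\tilde a_k=s$ for an interior cluster, remove it and give the new bond the value $\tilde b_{k-1}+\tilde b_k-\tilde a_k$. The second line of (17) preserves (18).
- If $\tilde b_k=s$, merge the two clusters into $[Q_k,Q_{k+1}]$, with value $\tilde a_k+\tilde a_{k+1}-\tilde b_k$. The third line of (17) gives its lifetime bound. The second line shows that the adjacent bonds keep their values.

To bound the lifetime, we discard an end cluster together with its bond when its value is reached. No move decreases $\sum\tilde a-\sum\tilde b$, and eventually a single cluster remains.

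To bound the crossing time, we instead keep the two end clusters and assign them no value. Their lifetimes are never used. When the last bond is reached, $\varphi$ vanishes for the whole interval, and $s$ is an alternating sum of consecutive initial values.

Letting $\delta\to0$, we obtain for $J=[0,n]$

$$
\begin{aligned}
\ln T(J)&\ge\beta\Big[\sum_{i\le n}a_i-\sum_{i<n}b_i-o(1)\Big],\\
\ln W(J)&\le\beta[H+o(1)],\qquad H=\max_{0\le i\le j<n}\Big(\sum_{l=i}^jb_l-\sum_{l=i+1}^ja_l\Big).
\end{aligned}\tag{19}
$$

An infinite sequence contains arbitrarily long hostile stretches, which we now control at fixed $\beta$. Round the $a_i$ down and the $b_i$ up to powers of a number close to one. This preserves the hypotheses and leaves countably many possible cells. Rescale the exponents and $\beta$ so that $\mathbb EX=1$. Put $K=\mathbb EY+1$, fix an integer $M\ge1800K$, and define

$$
M_k=2^kM,\qquad n_0=N,\qquad n_{k+1}=M_kn_k,\qquad u_k=\beta n_k,\qquad v_k=2^{-k}u_k/100 .
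$$

Divide the sequence into consecutive *$k$-blocks* of $n_k$ cells. For a block or a run of blocks, $T$ refers to its own columns, while $W$ also includes the next column. We will show that a *good* $k$-block satisfies

$$
\ln T\ge u_k/2+20v_k,\qquad \ln W\le v_k. \tag{20}
$$

A $0$-block is good if (20) holds in every model obeying (P1)–(P4). A $(k+1)$-block is good if at most one of its $k$-blocks is bad and each of them has $\sum Y\le Kn_k$. Goodness depends only on the block's own cells.

Let $\pi_k$ be the probability that a $k$-block is bad. Among $N$ cells, the partial sums of $X$ deviate from their means by $o(N)$, and the largest $Y$ is $o(N)$. Hence $\sum X\ge0.8N$ and $H\le0.005N$ with probability tending to one. Choose $N\ge16M^4\operatorname{Var}Y$ so large that finitely many such blocks carry probability at least $1-M^{-3}$. By (19), they are all good for large $\beta$. Independence and Chebyshev's inequality give

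$$
\pi_{k+1}\le M_k^2\pi_k^2+M_k\operatorname{Var}Y/n_k ,\qquad\text{and hence}\qquad\pi_k\le M_k^{-3}. \tag{21}
$$

We prove (20) by induction. Take $\beta$ so large that $v_0\ge100M$. Then $M_k\le u_{k+1}\le v_k^2$, so these factors are negligible beside $e^{v_k}$, uniformly in $k$.

Consider a run of $j\le M_k$ good $k$-blocks. By (15), each adjacent pair has $W\le8e^{2v_k}$. With $t=\lceil e^{3v_k}\rceil$, require that successive pairs be crossed in successive windows of length $t$, and that every block contain a path spanning $[0,jt]$. These events yield a crossing of the run. By (13), they fail with probability at most $M_k2^{-\lfloor e^{v_k}/8\rfloor}+M_k^2te^{-u_k/2}<1/2$. This gives the first of the bounds

$$
\ln W(\text{run})\le4v_k,\qquad\ln T(\text{run})\ge j(u_k/2+14v_k). \tag{22}
$$

The second follows from (16) with $t=\lceil e^{5v_k}\rceil$.

A good $(k+1)$-block consists of at most two runs and at most one bad block. Consecutive diagonals cross the bad block in at most $Kn_k$ steps with probability at least $e^{-Ku_k}$, so it has $\ln W\le2Ku_k$. Using (15) twice, the whole block has

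$$
\ln W\le9Ku_k\le Mu_k/200=v_{k+1}.
$$

Now apply (16) to the runs, with $t=\lceil e^{2v_{k+1}}\rceil$. Since $M_kv_k=2v_{k+1}$ and $u_k\le v_{k+1}$,

$$
\ln T\ge(M_k-1)(u_k/2+14v_k)-3v_{k+1}\ge u_{k+1}/2+20v_{k+1}.
$$

This completes the induction.

Let $J_k$ be the first $k$-block. By (21), $\sum_kM_k\pi_k<\infty$. Almost surely, therefore, $J_{k+1}$ is a single run of good $k$-blocks for all large $k$. Set $t_k=\lceil e^{u_k/4}\rceil$. Require a path in $J_k$ spanning $[0,2t_k]$, and crossings of $J_{k+1}$ in both directions during $[t_k,2t_k]$. By (13), (20) and (22), this fails with probability at most

$$
2t_ke^{-u_k/2}+2^{\,2-e^{u_k/5}} .
$$

These bounds are summable and do not depend on the model. If the requirements hold for all $k\ge k_1$, switching produces an infinite path from $J_{k_1}$. The lemma is proved.

We can now prove statements (i)–(iii). Given $t\ge1$, use slots of length $\tau=t/\lfloor t\rfloor$. Properties (P1)–(P4) are invariant under time reversal. With probability at least $\theta_n$, an open path therefore leads from time zero to one of the first $n$ anchors at time $t$. All anchors are occupied initially, so this anchor is occupied at time $t$.

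Start the route at the first cell found from the origin, and let $n(L)$ be the number of initial anchors inside $[-L,L]^d$. The cube is entirely $I_2$ with probability at most $\mathbb E[1-\theta_{n(L)}]$, where $\theta_0=0$. This tends to zero by dominated convergence. The same bound holds for $I_1$ by symmetry, which gives $f(L)$. A cube that is not uniformly inactive contains a site counted by $w$. Thus $w(t)\ge[1-f(L)]/(2L+1)^d$, and (i) follows.

For (ii), choose $n$ with $\theta_n>0$. An active site in the $I_2$ state occupies the first $n$ anchors at time 1 with positive probability, and the lemma applies from then on. The other absorbing state is symmetric. For (iii), the rates (1) imply

$$
c(w-\rho)-2C\mu_h\rho\le d\rho/dt\le C(1-\rho)-c\mu_l\rho , \tag{23}
$$

and (4) follows from (3).

It remains to treat the nearest-neighbor chain. Take binary disorder of fixed strength with $\mu_l\ge1$. By (23), $\rho=O(1/\mu_l)$ at long times. In a segment of $n\ell$ sites, erase the active sites and let $S$ count the changes between $I_1$ and $I_2$ in the remaining sequence.

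Activation never increases $S$. Neither does healing induced by an inactive neighbor in the segment. So $S$ can grow, by at most two, only when an end site heals or an $AA$ pair is destroyed. Such pairs are created at a rate of at most $2C\rho$ per site, and an end site must be reactivated between healings. The long-time mean rate of increase of $S$ is therefore $O(n\ell/\mu_l)+O(1)$. Since $S$ is bounded, the same holds for its rate of decrease.

Divide the segment into $n$ windows of $\ell$ sites. Suppose a window contains, not necessarily adjacently, the pattern $I_k,I_l,I_k$ with $l\ne k$. Apply the comparison process, with $I_k$ as the top state, to the stretch between the two outer sites. Impose the marks used in (12), forbid activation at both ends, and require each rescue within one time unit of its infection. With a probability $c_\ell>0$ independent of $\mu_l$, the whole stretch is in state $I_k$ two time units later. Some transition in the window has then lowered $S$.

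Letting $n\to\infty$, we find that the probability of the pattern, averaged over even integer times, is $O(\ell/(c_\ell\mu_l))$. A window without the pattern has at most one bond joining $I_1$ to $I_2$. Hence

$$
\liminf_{t\to\infty}w(t)\le\frac2{\ell-1}+O\!\left(\frac{\ell}{c_\ell\mu_l}\right). \tag{24}
$$

Taking $\mu_l\to\infty$ and then $\ell\to\infty$ completes the proof of the theorem.

To summarize, strong random fields eliminate the inactive phase of the GCP in all dimensions $d\ge2$, and in one dimension for every range $R\ge2$. The absorbing character of the two states thus does not protect the transition. It forbids new walls inside a domain, but it does not stop existing walls from multiplying. On the nearest-neighbor chain, multiplication requires two adjacent active sites and is suppressed by fast healing. On all the other lattices, the two states can pass each other however fast the healing is.

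Our result has several limitations. The threshold $\beta_0$ supplied by the proof is large, and we have not evaluated it. The theorem rules out the $\ln^{-1}t$ law of Ref. [5] at strong disorder, but it does not decide the ratio $\mu_h/\mu_l=3/2$ simulated there. Whether arbitrarily weak fields suffice in two dimensions, as they do in equilibrium, remains open. We have also not excluded further transitions within the active phase. Finally, Eq. (24) is consistent with the inactive phase found for the nearest-neighbor chain in Ref. [3] but does not prove its existence.

Competing microbial strains [17] in a patchy habitat were suggested in Ref. [3] as an experimental realization. Our result suggests that, for strong local preferences, the density of boundaries between strains should saturate rather than decay. This may happen even in a narrow channel, provided that offspring can get past an adjacent cell.

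---

[1] Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975).

[2] M. Aizenman and J. Wehr, Phys. Rev. Lett. **62**, 2503 (1989).

[3] H. Barghathi and T. Vojta, Phys. Rev. Lett. **109**, 170603 (2012); arXiv:1206.1878.

[4] H. Hinrichsen, Phys. Rev. E **55**, 219 (1997).

[5] H. Barghathi and T. Vojta, Phys. Rev. E **93**, 022120 (2016); arXiv:1511.04725.

[6] S. Pigolotti and M. Cencini, J. Theor. Biol. **265**, 609 (2010).

[7] C. Borile, A. Maritan, and M. A. Muñoz, J. Stat. Mech. P04032 (2013).

[8] N. Lanchier and C. Neuhauser, Ann. Appl. Probab. **16**, 1385 (2006).

[9] P. J. Flory, J. Am. Chem. Soc. **61**, 1518 (1939).

[10] T. M. Liggett, *Interacting Particle Systems* (Springer, New York, 1985).

[11] M. Bramson, R. Durrett, and R. H. Schonmann, Ann. Probab. **19**, 960 (1991).

[12] T. M. Liggett, Ann. Probab. **20**, 696 (1992).

[13] D. S. Fisher, Phys. Rev. B **51**, 6411 (1995).

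[14] J. Hooyberghs, F. Iglói, and C. Vanderzande, Phys. Rev. Lett. **90**, 100601 (2003).

[15] A. Klein, Ann. Probab. **22**, 1227 (1994).

[16] B. Schapira and D. Valesin, Probab. Theory Relat. Fields **169**, 871 (2017).

[17] K. S. Korolev and D. R. Nelson, Phys. Rev. Lett. **107**, 088103 (2011).
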